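# Learning Bayesian posteriors at any signal-to-noise ratio with networks of polylogarithmic size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what it costs to make a neural network return the posterior of a gravitational-wave source with guaranteed accuracy. For any piecewise-analytic waveform model with a fixed number $k$ of parameters, we construct a multilayer perceptron that gives the joint posterior and the evidence to relative error $\varepsilon$, for every data set of bounded norm. Its size is polylogarithmic in both $1/\varepsilon$ and the signal-to-noise ratio $\rho$, however multimodal or degenerate the posterior may be. Only its first layer is trained, and minimizing the usual likelihood-free loss reduces to a convex problem. With $n$ examples, the squared Hellinger error is $O(\ln^{k+1}(n\rho)/n)$. We also show that the minimax rate over all learning schemes is of order $\ln^{k}(n\rho)/n$. These are complexity guarantees; the construction is not yet a practical pipeline.

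***Introduction.*** Parameter estimation for a gravitational-wave source seeks the posterior $p(\vartheta|D)$ of $k$ parameters $\vartheta$, given detector data $D$. Chua and Vallisneri [1] showed that a perceptron trained on simulated data can output one- or two-dimensional projections of this posterior, as histograms or Gaussian mixtures. Their loss (see also [2]) is minimized by the true posterior, so the scheme becomes exact with unlimited capacity and training. They gave no bound on how much of either is needed. Their demonstration used about $10^9$ examples, at signal-to-noise ratios $\rho\le16$.

The question is most pressing for the loud sources expected in future detectors. A well-measured posterior occupies a fraction $\sim\rho^{-k}$ of the prior, which sets the size of a grid that resolves it. Degeneracies can also split it into modes or bend it into thin ridges, where Gaussian approximations fail.

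In this Letter, we show that neither the network nor its training set has to grow as a power of $\rho$. We prove three results:

- **(A)** A perceptron of size polylogarithmic in $\rho/\varepsilon$ gives the full joint posterior to relative error $\varepsilon$, uniformly over data and parameters.
- **(B)** It can be trained in polynomial time with the loss of [1], to an error of $1/n$ times an explicit power of $\ln(n\rho)$.
- **(C)** For fixed data dimension, that error is within one logarithm of the minimax rate, which we determine up to constants.

We assume neither identifiability nor a nonsingular Fisher matrix. The exponent of the logarithm in (A) grows very quickly with $k$, and we claim no gain in running time over existing codes.

Neural inference has advanced considerably since [1,3]. Normalizing flows now handle full binary models, and are corrected by importance sampling [4,5]. With further training on each event, they have reached $\rho=1000$ [6]. The guarantees for these methods are asymptotic.

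The closest theory falls into three groups. Statistical analyses [7,8], which cover broader models than ours, use training sets that grow as a power of the observed sample size, the analogue of $\rho^2$. Exponential approximation rates are known for posterior expectations at a fixed noise level [9], and for transport to a fixed analytic density [10]. Laplace-based methods are robust to small noise, given a unique nondegenerate mode [11]. To our knowledge, no earlier bound is polylogarithmic in both accuracy and noise level for degenerate posteriors.

Our main tool is an algorithm for integrating semialgebraic functions. Lairez, Mezzarobba and Safey El Din [12] compute the volume of a *fixed* semialgebraic set in time nearly linear in the number of digits. Here the set changes with the data and the accuracy, so we prove a bound that is also polynomial in its degree and coefficient length.

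***Building networks that produce posteriors.*** We scale the parameters to the cube $[0,1]^k$, and consider posteriors of the form

$$
p(\vartheta|x)=\frac{w(\vartheta)\,e^{x\cdot f(\vartheta)}}{Z(x,[0,1]^k)},\qquad Z(x,B):=\int_B \mathrm d\vartheta\;w\,e^{x\cdot f}. \tag{1}
$$

Here $w$ is a polynomial probability density with rational coefficients. The input $x\in\mathbb R^d$ obeys $|x|\le\Lambda$, for an integer $\Lambda\ge3$.

The cube is divided into $K$ equal dyadic subcubes, or *patches*, each with local coordinates $\zeta\in[-1,1]^k$. On each patch, we assume that $f$ extends holomorphically to the polydisc $|\zeta_i|\le2$, with Euclidean norm at most 1. It need not be continuous between patches. Throughout, $C$, $c$ and implied constants depend only on $k$ and $w$, and may change from line to line.

The standard likelihood has this form. Write the whitened data as $\beta=\alpha(\vartheta)+\nu$, with $\nu$ standard normal. If the waveform $\alpha$ extends to the polydiscs with norm at most $\rho$, we take

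$$
f=\tfrac1{\sqrt2}\left(\alpha/\rho,\,-\alpha\cdot\alpha/\rho^2\right),\qquad x=\sqrt2\left(\rho\beta,\,\rho^2/2\right). \tag{2}
$$

Then $|x|=O(\rho|\beta|+\rho^2)$. For a waveform analytic near the closed cube, $K$ can be chosen so that $\rho$ is at most twice the largest signal-to-noise ratio. Rescaling the amplitude leaves $K$ unchanged.

A positive analytic factor in the prior adds one entry to $x$. A variable noise spectrum $S_i$ is also covered, since the parameter-dependent part of the log-likelihood is linear in the inputs $D_i/S_i$ and $1/S_i$.

**Result A.** *Let $0<\varepsilon\le1$ and $L:=\ln(K\Lambda/\varepsilon)$. There is a ReLU perceptron made of an $N\times d$ linear layer, with $N\le CKL^k$, followed by at most $CKL^c$ fixed rational weights. The fixed weights have at most $CL^c$ bits each, and depend on neither $f$ nor $d$. When the rows of the linear layer are the values of $f$ at $N$ prescribed points, the output $F$ satisfies*

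$$
|F(x,B)-\ln Z(x,B)|\le\varepsilon \tag{3}
$$

*for all $|x|\le\Lambda$, and all boxes $B$ with corners on a prescribed dyadic grid of spacing at most $\varepsilon$. Moreover, $O(L)$ passes suffice to evaluate or sample a normalized density $q$ that obeys*

$$
e^{-\varepsilon}p(\vartheta|x)\le q(\vartheta|x)\le e^{\varepsilon}p(\vartheta|x) \tag{4}
$$

*for all $\vartheta$ and all such $x$.*

The box has positive volume, and is supplied to the fixed layers as the binary digits of its corners. Taking $B$ to be the cube gives the evidence relative to noise, while slabs give marginal histograms. Eq. (4) rules out missed modes.

We begin the proof with the linear layer, which is a polynomial surrogate of a familiar kind [13]. Place a tensor grid of $M:=(m+1)^k$ Chebyshev nodes in each patch, so that $N=KM$. Let $\mathcal A$ be the convex set of $N\times d$ matrices whose rows lie in the unit ball. For $A\in\mathcal A$, let $f_A$ be the piecewise polynomial that interpolates the rows. Define $Z_A$ and $p_A$ by putting $f_A$ in Eq. (1). Interpolation has norm at most $M$ in the supremum norm, so $|f_A|\le M$.

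Let $A_*$ hold the values of $f$ at the nodes. By Cauchy's estimate, the Taylor coefficient of $\zeta^a$ in $f$ has norm at most $2^{-|a|}$. Comparison with the truncated Taylor series gives

$$
|f-f_{A_*}|\le(1+M)\,k\,2^{k-1-m}\le\frac{\varepsilon}{4\Lambda} \tag{5}
$$

for some $m=O(L)$. Replacing $f$ by $f_{A_*}$ thus changes $\ln Z$ by at most $\varepsilon/4$, and $\ln p$ by at most $\varepsilon/2$.

The layer outputs $Ax$, which determines the polynomial $x\cdot f_A$ on each patch. It remains to integrate the exponential of this polynomial without resolving it on a grid.

***Integrating narrow posteriors.*** We prove the following statement. *For fixed $k$, given a rational polynomial $P$, a rational box $B\subset[0,1]^k$ and a positive integer $\tau$, one can compute $\ln\int_B we^P$ to within $2^{-\tau}$ in time polynomial in $\tau$ and the input length.* Polynomials are written with all their coefficients, in binary.

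We rely on two classical algorithms, which take polynomial time when the number of variables is fixed [14]. The first eliminates quantifiers from formulas built out of polynomial inequalities, and so decides such sentences. The second constructs a *cylindrical decomposition* of $\mathbb R^{j+1}$ into cells on which given polynomials have constant sign, with a defining formula for each cell. Each cell is the graph of a continuous function, or a band bounded by such graphs, over a cell of a similar decomposition of $\mathbb R^j$.

*First, we construct a one-dimensional rule.* Let $r\ge2$, and let $\varphi:(0,1)\to[0,1]$ be smooth, with $\varphi^{(r)}$ and $\varphi^{(r+1)}$ each of constant sign (possibly zero). Then $|\varphi^{(r)}|$ is monotone.

Take a point $u$ at distance $\delta$ from the nearer endpoint. Form the $r$-th finite difference with step $h<\delta/r$, on the side where $|\varphi^{(r)}|$ is larger. It equals $\pm h^r\varphi^{(r)}(\xi)$ for some $\xi$ on that side, and its modulus is at most $2^r$. Hence $|\varphi^{(r)}(u)|\le(2r/\delta)^r$.

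Split each interval $[2^{-i-1},2^{-i}]$ with $1\le i<r$, and its mirror image about $1/2$, into 16 equal parts. On each part, interpolation at $r$ equally spaced points errs by at most $(2r/16)^r/r!\le(e/8)^r\le2^{-r}$. Integrating the interpolants and dropping the two end intervals gives

$$
\Big|\int_0^1\mathrm du\,\varphi-\sum_l\omega_l\,\varphi(u_l)\Big|\le3\cdot2^{-r}. \tag{6}
$$

The $O(r^2)$ nodes $u_l$ and weights $\omega_l$ are rational, computable in time polynomial in $r$, and independent of $\varphi$. Cutting at zeros of derivatives and grading toward endpoints are ideas from the theory of smooth parametrizations [15].

*Second, we integrate a semialgebraic function.* Let $g:[0,1]^j\to[0,1]$ be given by a quantifier-free formula for its graph. We show by induction on $j$ that $\int g$ can be found to within $2^{-\tau}$ in polynomial time. For $j=0$, $g$ is a number, and bisection suffices.

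For $j\ge1$, write the graph as $z=g(y,t)$, with $y\in[0,1]^{j-1}$. Let $Q(y,t,z)$ be the squarefree part of the product of the nonzero polynomials in the formula. The graph has empty interior, so $Q$ vanishes on it. With $\mathcal D:=Q_z\partial_t-Q_t\partial_z$, define

$$
R_1:=-Q_t,\qquad R_{l+1}:=Q_z\,\mathcal DR_l-(2l-1)R_l\,\mathcal DQ_z. \tag{7}
$$

Each step adds at most $2\deg Q$ to the degree, and polynomially many bits to the coefficients. Set $r=\tau+3$, and compute a cylindrical decomposition for the polynomials in the formula together with $Q_z$, $R_r$ and $R_{r+1}$.

The graph is a union of cells. Up to a null set, the cube is therefore a union of polynomially many open bands

$$
\{y\in\Omega,\ t_-(y)<t<t_+(y)\},
$$

over each of which the graph is a single cell and $g$ is continuous.

On such a cell $Q_z\ne0$. Indeed, since $Q$ is squarefree, some polynomial combination of $Q$ and $Q_z$ is a nonzero polynomial in $(y,t)$ alone. That polynomial cannot vanish on an open band. By the implicit function theorem, $g$ is smooth on the band, and differentiation gives

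$$
\partial_t^{\,l}g=R_l/Q_z^{2l-1}.
$$

The derivatives of orders $r$ and $r+1$ thus have constant sign, and Eq. (6) applies for every $y\in\Omega$. The integral over the band equals $\sum_l\omega_l\int g_l$, up to $3\cdot2^{-r}$ times the volume of the band, where

$$
g_l(y):=\mathbf 1_\Omega(y)\,(t_+-t_-)\;g\big(y,\,t_-+u_l(t_+-t_-)\big). \tag{8}
$$

These errors sum to less than $2^{-\tau-1}$.

Each $g_l$ maps $[0,1]^{j-1}$ into $[0,1]$. Its graph is defined from those of the band and of $g$ with a bounded number of quantifiers, which we eliminate. We then integrate each $g_l$ separately, with tolerance $2^{-\tau-1}$ divided by the number of bands and by $\sum_l|\omega_l|$. This makes polynomially many calls in dimension $j-1$, each of polynomial length and precision, and completes the induction.

*Third, we treat the exponential.* Map $B$ affinely to the unit cube, and rescale the transformed $w$ so that $0\le w\le1$. By bisection, find an integer $P_+$ with $P_+-1\le\max P\le P_+$. Set $U:=P_+-P\ge0$.

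The gradient of $U$ is at most exponential in a polynomial of the input length. Hence $U\le2$ on some dyadic subcube whose corners have polynomially many bits. The integral of $w$ over that subcube is a positive rational with a denominator of polynomial length. It follows that $\int we^{-U}\ge2^{-a}$, for a polynomially bounded integer $a$ known in advance.

Put $T=a+\tau+3$, and let $E$ be the Taylor polynomial of $e^{-u}$ of degree $6T-1$. Its error on $[0,T]$ is at most $T^{6T}/(6T)!\le2^{-T}$. Define $g$ as $w$ times $E(U)$ clipped to $[0,1]$ where $U\le T$, and as zero elsewhere.

This function is semialgebraic, has a formula of polynomial length, and is within $2^{-T}$ of $we^{-U}$. Integrating it to within $2^{-T}$ gives a relative error of at most $2^{-\tau-2}$. Taking the logarithm and restoring $P_+$ and the scale factors proves the statement.

***Compiling the integrator.*** We now turn this algorithm into the fixed layers. Choose the grid spacing $2^{-b}$, with $b=O(L)$, so that

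$$
2kKm^2\Lambda M\,2^{-b}\le\varepsilon/4.
$$

Each grid cell lies in one patch. By Markov's inequality for polynomials, $x\cdot f_A$ varies by at most $\varepsilon/4$ across it. Its $w$-mass is a positive rational with a denominator of $O(b)$ bits, and so is at least $2^{-Cb}$.

Consider one patch, and let $v\in[-\Lambda,\Lambda]^M$ be its entries in $Ax$. The logarithm of the integral over the part of $B$ in this patch is $M$-Lipschitz in $v$, in the maximum norm. To any tolerance $e^{-O(L)}$, it is therefore determined by $O(L)$ bits of each entry. After rounding the polynomial's coefficients, our algorithm computes it in time $CL^c$. If $B$ meets the patch in zero volume, we return the constant $-\lceil\Lambda M+CL\rceil$. For large $C$ this has a negligible effect, since $Z_A(x,B)\ge e^{-\Lambda M}2^{-Cb}$.

A polynomial-time algorithm is computed by Boolean circuits of polynomial size [16]. These are ReLU networks on binary inputs, with gates $1-a$ and $\mathrm{relu}(a+a')$ shifted to $\mathrm{relu}(a+a'-1)$ for NOT and AND. A continuous network cannot digitize every real input, however. We deal with this by combining bit extraction with a median over shifted copies, following [17]; see also [18] for general circuit compilation.

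Shift and scale $v$ to a vector $u\ge0$, so that a unit change in each coordinate is within tolerance. Let $\gamma=1/(2M+1)$, and define

$$
S(t):=\gamma^{-1}\left[\mathrm{relu}(t+\gamma)-\mathrm{relu}(t)\right].
$$

Working down from the leading digit, read digit $l$ of $u_i$ as $S(u_i-2^l)$, and subtract $2^l$ times that digit. This returns $\lfloor u_i\rfloor$ exactly, unless the fractional part of $u_i$ exceeds $1-\gamma$.

Run $2M+1$ copies, adding $0,\gamma,\dots,2M\gamma$ to all coordinates. Each coordinate spoils at most one copy, so a majority of the outputs are accurate. Their median is then accurate too. It is computed by a sorting network, whose maxima and minima are exact ReLU operations.

We merge the $K$ patches with a binary tree of maps $(a,a')\mapsto\ln(e^a+e^{a'})$, compiled in the same way. These maps are 1-Lipschitz in the maximum norm, so errors add only along the depth $\log_2K$. With $CKL^c$ weights, we obtain

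$$
|F(x,B)-\ln Z_A(x,B)|\le\frac{\varepsilon}{8kb}\qquad\text{for all }A\in\mathcal A. \tag{9}
$$

To define the density $q_A$, bisect the cube $kb$ times, cycling through the axes. At each step, choose a half with probability proportional to $e^F$. In the final cell, draw from the restriction of $w$. The $kb$ log-probabilities err by at most $\varepsilon/4$ in total, and the final cell contributes at most another $\varepsilon/4$. Thus

$$
|\ln(q_A/p_A)|\le\varepsilon/2. \tag{10}
$$

With $A=A_*$, Eqs. (5), (9) and (10) prove Result A. In particular, if noiseless waveforms are available, $O(KL^k)$ of them fix the network without any training.

***Training the first layer.*** Suppose now that $f$ is unknown. We have $n$ independent pairs $(\vartheta_j,x_j)$, from any distribution with $|x|\le\Lambda$ whose conditional is Eq. (1). Set $\varepsilon=1/n$, so that $L=\ln(K\Lambda n)$. We use the loss of [1], and measure error by the mean squared Hellinger distance:

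$$
\mathcal L(A):=-\sum_j\ln q_A(\vartheta_j|x_j),\qquad H^2(q):=1-\mathbb E_x\!\int\mathrm d\vartheta\,\sqrt{p\,q}. \tag{11}
$$

**Result B.** *Any estimate $\hat A\in\mathcal A$ with $\mathcal L(\hat A)\le\min_{\mathcal A}\mathcal L+2$ satisfies*

$$
\mathbb E\,H^2(q_{\hat A})\le C\,dKL^{k+1}/n. \tag{12}
$$

*Such an estimate can be found in time polynomial in $n$, $d$, $K$ and $L$. The mixture $q':=(1-1/n)q_{\hat A}+w/n$ has expected Kullback–Leibler error at most $C\,dKL^{k+2}/n$.*

For Gaussian noise, we discard data with $|\beta|>\rho+\sqrt d+\sqrt{2\ln n}$. This event has probability at most $1/n$, and a cut on the data does not alter the conditional. Thus $L=O(\ln(Kdn\rho))$ for $\rho\ge1$.

Let us prove the result. By Eq. (10), $\mathcal L$ is within $1/2$ of $-\sum_j\ln p_A(\vartheta_j|x_j)$. The latter is convex in $A$, being an affine function plus log-partition functions. It is Lipschitz, and our integrator evaluates it to any precision. The ellipsoid method [19] minimizes it to within 1 in polynomial time, which gives an admissible $\hat A$.

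For Eq. (12) we use a standard argument for likelihood maximizers [20]. Cover each row's unit ball to accuracy $1/(2n\Lambda M)$. This gives a finite set $\mathcal N\subset\mathcal A$ with

$$
\ln|\mathcal N|\le dN\ln(1+4n\Lambda M)\le C\,dKL^{k+1}.
$$

Some $\tilde A\in\mathcal N$ has $|\ln(p_{\tilde A}/p_{\hat A})|\le1/n$. Combining this with Eqs. (4) and (10), and with $\mathcal L(\hat A)\le\mathcal L(A_*)+2$, we find $\sum_j\ln(p_{\tilde A}/p)(\vartheta_j|x_j)\ge-9/2$.

For each fixed $A$, independence gives

$$
\mathbb E\prod_j\sqrt{\frac{p_A(\vartheta_j|x_j)}{p(\vartheta_j|x_j)}}=\left[1-H^2(p_A)\right]^n\le e^{-nH^2(p_A)}. \tag{13}
$$

Multiply by $e^{nH^2(p_A)}$, sum over $\mathcal N$, and keep only the term $\tilde A$ inside the expectation. This gives $\mathbb E\,e^{nH^2(p_{\tilde A})}\le e^3|\mathcal N|$. By Jensen's inequality, $\mathbb E H^2(p_{\tilde A})\le(3+\ln|\mathcal N|)/n$. Since $q_{\hat A}\ge e^{-3/(2n)}p_{\tilde A}$, passing to $q_{\hat A}$ adds at most $1/n$, and Eq. (12) follows.

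Passing to $q'$ adds at most another $1/n$. Restricting $Z$ to the grid cell that contains $\vartheta$ shows that $p/w\le e^{CL}$, and hence $p/q'\le e^{CL}$. The last claim follows from the inequality [21]

$$
\mathrm{KL}(p\|q')\le\Big(2+\ln\sup\frac p{q'}\Big)\int\big(\sqrt p-\sqrt{q'}\big)^2.
$$

***Bounding the cost of any scheme.*** Take a uniform prior and data $\beta=\alpha(\vartheta)+\nu\in\mathbb R^d$, with $d\ge k$. Let $\mathcal W$ be the class of waveforms that extend to the $K$ polydiscs with norm at most $\rho$. A *scheme* is any rule that turns $n$ independent pairs $(\vartheta_j,\beta_j)$ into a conditional density $\hat q$.

**Result C.** *Let $\rho\ge4\sqrt k$, and now put $L:=\ln(n\rho^2)$. If $n\ge CK^2L^{2k+1}$ for a sufficiently large $C$, then*

$$
\frac{KL^k}{Cn}\le\inf_{\hat q}\,\sup_{\alpha\in\mathcal W}\,\mathbb E\,H^2(\hat q)\le\frac{C\,dKL^k}{n}. \tag{14}
$$

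*The same bounds hold for the Kullback–Leibler error.*

Rates of this form are classical for estimating analytic functions [22]. What needs proof is that learning only the posterior is no easier, uniformly in $\rho$. Since $\mathrm{KL}\ge2H^2$, it suffices to bound KL from above and $H^2$ from below.

For the upper bound, fit $\alpha$ by least squares, as in [23]. Use piecewise polynomials of degree $m=O(L)$ in each variable, which approximate $\alpha$ to within $n^{-1/2}$. Their orthonormal Legendre basis has $N=KM$ elements, whose squares sum to at most $KM^2$. By the matrix Chernoff bound [24], the empirical Gram matrix has all eigenvalues above $1/2$, except with probability at most $Ne^{-n/(8KM^2)}$. In that exceptional case, set $\hat\alpha=0$.

Otherwise, the squared $L^2$ norm of a piecewise polynomial is at most twice its empirical value. Least squares is an orthogonal projection. In the empirical squared norm, the projected approximation error is at most $1/n$, and the projected noise has mean $dN/n$. Therefore

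$$
\mathbb E\|\hat\alpha-\alpha\|^2\le\frac2n+\frac{4(1+dN)}n+\rho^2Ne^{-n/(8KM^2)}\le\frac{CdN}n. \tag{15}
$$

The joint laws of $(\vartheta,\beta)$ under $\alpha$ and $\hat\alpha$ have divergence $\tfrac12\|\hat\alpha-\alpha\|^2$. By the chain rule, this bounds the mean divergence between their posteriors.

For the lower bound, let $\lambda:=\lfloor\rho/(4\sqrt k)\rfloor\ge1$, and consider

$$
\alpha_G(\vartheta):=\big(\lambda\vartheta_1+G(\vartheta),\,\lambda\vartheta_2,\dots,\lambda\vartheta_k,\,0,\dots,0\big).
$$

Write $H^2_G$ for the error under this model. We first show that, if $|G|,|G'|\le1/10$ on the cube, then every $q$ obeys

$$
H_G^2(q)+H_{G'}^2(q)\ge\|G-G'\|^2/C. \tag{16}
$$

Put $s=\lambda\vartheta_1$ and $t=\beta_1$. Let $y$ and $\beta'$ denote the remaining parameters and data, whose joint law does not depend on $G$. Let $\phi$ be the standard normal density. Relative to $\mathrm ds\,P(\mathrm dy|\beta')$, the posterior has density $\phi(t-s-G)/Y_G(\beta)$, where $Y_G$ is its normalization. The density of $t$ given $\beta'$ is $Y_G/\lambda$. For $-1\le t\le\lambda$, we have $\phi(2.1)\le Y_G\le2$.

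Consider the rectangles $\mathcal R_i=\{i\le s\le i+1,\ |t-i|\le1\}$, for $0\le i<\lambda$. On them, both posterior densities lie between positive absolute constants. The difference of their square roots is thus comparable to the difference of their logarithms. With $\Delta=G-G'$ and $\bar G=(G+G')/2$, the Hellinger triangle inequality bounds the left side of Eq. (16) from below by

$$
\frac1{C\lambda}\sum_i\mathbb E_{y,\beta'}\iint_{\mathcal R_i}\mathrm ds\,\mathrm dt\,\Big[\Delta\,(t-s-\bar G)-\ln\frac{Y_G}{Y_{G'}}\Big]^2. \tag{17}
$$

Fix $i$, $y$ and $\beta'$, and take moments over $s$ uniform in $[i,i+1]$. The logarithm does not depend on $s$, so the $s$ integral is at least the variance of the first term. With $V:=s-i+\bar G$, integrating this variance over $t$ gives $\tfrac23\operatorname{Var}\Delta+2\operatorname{Var}(V\Delta)$.

Now $|V|\le1.1$, and its standard deviation is at least $1/\sqrt{12}-0.1>1/6$. Hence

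$$
\operatorname{sd}(V\Delta)\ge|\mathbb E\Delta|/6-1.1\operatorname{sd}\Delta.
$$

The two variances therefore control $\mathbb E\Delta^2$. Averaging over $i$ and $y$ proves Eq. (16).

Next, let $J=\lfloor L/(16k)\rfloor$. On each patch, take the functions

$$
\sqrt K\prod_{i=1}^k\sqrt2\cos\left[\pi j_i(\zeta_i+1)/2\right],\qquad1\le j_i\le J,
$$

extended by zero. These $N':=KJ^k$ functions are orthonormal. Let $G$ be the sum of any subset of them, divided by $10\sqrt n$.

On the cube, $|G|\le\sqrt{KL^{2k}/n}/10\le1/10$. On the polydiscs, using $K\le\sqrt n$ and $\sqrt2Je^{\pi J}\le e^{4J}$, we find

$$
|G|\le n^{-1/4}e^{4kJ}/10\le\sqrt\rho/10.
$$

Since $|\lambda\vartheta|\le\rho/2$ there, every such $\alpha_G$ lies in $\mathcal W$.

The Varshamov–Gilbert lemma [25] supplies at least $2^{N'/8}$ subsets that differ pairwise in at least $N'/8$ elements. For any two, $\|G-G'\|^2\ge N'/(800n)$. The laws of their training sets have divergence $\tfrac n2\|G-G'\|^2\le N'/200$. By Fano's inequality [25], any test among them errs with average probability at least

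$$
1-\frac{N'/200+\ln2}{(N'/8)\ln2}\ge\frac12,
$$

as our hypothesis makes $N'$ large.

Apply this to the test that selects the $G$ minimizing $H_G^2(\hat q)$. Whenever it errs, Eq. (16) shows that the true error is at least $N'/(Cn)$. This proves Result C.

The same family limits network size. By Eq. (16), no network achieves $H^2\le1/n$ for two of its members. Any architecture that reaches this accuracy throughout $\mathcal W$ therefore needs at least $KL^k/C$ bits to specify its networks. A logarithmic exponent that grows with $k$, as in Result A, is unavoidable.

***Example results.*** The largest problem in [1] is an aligned-spin TaylorF2 model with five parameters, for which a network estimated the chirp-mass marginal. Replace the symmetric mass ratio $\eta$ by the asymmetry $\sqrt{1-4\eta}$, scaled to $\vartheta_2\in[0,1]$. On a fixed frequency grid, the waveform is then analytic near the whole prior box, including the equal-mass edge. The uniform prior on $\eta$ becomes $w=2\vartheta_2$. Results A and B give the joint five-dimensional posterior, and amplifying all signals changes only $L$.

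Extrinsic parameters fit the same framework. Time, phase and the angles enter analytically, as does a distance bounded away from zero. An isotropic prior factor $\sin(\pi\vartheta_i)$ is $\vartheta_i(1-\vartheta_i)$ times a positive analytic function.

A second example shows that Gaussian-mixture outputs cannot achieve this scaling. Take a uniform prior and the scalar signal $\alpha=\rho(\vartheta_2-\vartheta_1^2/4)$, with data $\beta/\rho\in[1/4,1/2]$. For large $\rho$, the posterior puts mass at least $0.99$ on the curved strip $|\alpha-\beta|\le3$. Its $\vartheta_1$ marginal has density at most 2.

Under a Gaussian with standard deviation $\sigma$ in $\vartheta_1$, write $\vartheta_2$ as a linear function of $\vartheta_1$ plus an independent residual. Given the residual, the strip confines $\vartheta_1$ to a set of length $O(\rho^{-1/2})$. The Gaussian thus gives the strip mass at most $0.1$, unless $\sigma\le C\rho^{-1/2}$.

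Given a mixture of $J$ components, remove from the strip the two-sigma $\vartheta_1$ intervals of these narrow components. The remainder has mixture mass at most $0.1$, but posterior mass at least $0.99-CJ\rho^{-1/2}$. Even a total-variation error of $1/2$ therefore requires $J\ge\sqrt\rho/C$, whatever network produces the mixture.

***Discussion.*** We have replaced the asymptotic justification of [1] with finite guarantees for the full posterior. For analytic signals, increasing the loudness costs only powers of a logarithm, in both network size and training examples. The waveform dependence can be confined to one linear layer, with the rest of the network shared by all models.

The integrator also applies at finite smoothness. If a log-density has $C^s$ norm at most $\Lambda$, interpolation of fixed degree on $K$ patches gives uniform error $O_s(\Lambda K^{-s/k})$. We can then integrate and sample in time $K\,\mathrm{polylog}(K\Lambda)$. Holzmüller and Bach [26] showed that this error rate is optimal for deterministic evaluation points, and asked whether it is attainable with a runtime exponent independent of $s$ and $k$. Our exponent is one, up to logarithms. We do not obtain the polynomial dependence on $s$ and $k$ that they also seek.

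Three limitations remain. The patch count $K$ can be large for long signals under broad priors. The factor $L^k$ is severe for fifteen parameters, and Result C shows that avoiding it requires structure beyond analyticity. Finally, repeated cylindrical decomposition makes the exponent $c$ far too large for implementation. Whether $c$ can be made linear in $k$, as the lower bound permits, is open.
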